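\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\def\BC{{\mathbb{C}}}
\def\BZ{{\mathbb{Z}}}
\def\BM{{\mathbf{M}}}
\def\br{{\mathbf{r}}}
\def\Red{\operatorname{Red}\nolimits}

\title[The dual monoid of the free group]{The dual braid monoid of the
free group, by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bessis's theorem that the dual braid monoid of
the free group is quasi-Garside. The lattice property, first obtained
from hyperbolic geometry, is deduced from a monotonicity property of
Artin's cancellation procedure for the Hurwitz action.
\end{abstract}

\maketitle

The monoid of Birman-Ko-Lee \cite{BKL} and the dual braid monoids of
spherical type \cite{dualmonoid} have a counterpart in the free group,
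constructed by Bessis in \cite{free}. His main result
\cite[Theorem 5.3]{free} says that this monoid is quasi-Garside, and that
its simple elements are the classes of non-crossing loops in a punctured
disk. The proof has two substantial ingredients. One is Artin's theorem
\cite[Theorem 16]{artin} on the transitivity of Hurwitz action, which
comes from cancellation in words. The other is the lattice property
\cite[Theorem 2.6]{free}, for which loops are put simultaneously in minimal
position, by means of a hyperbolic metric or of bigon elimination, and
are then cut and glued. The monoid has since received a homological
interpretation \cite{licata}, but we know of no other proof of the lattice
property; the recent list of known cases in \cite[Table 1]{gobet} refers
only to \cite{free} for the universal type.

We show here that the second ingredient can be extracted from the proof of
the first. The new observation is that, while Artin's procedure shortens
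a decomposition, \emph{the product of those factors which lie in a
standard free factor can only increase} (Lemma \ref{shorten}).
The lattice property follows in a few lines (Theorem \ref{lattice}).
This part of the article, Sections 1 and 2, uses nothing beyond reduced
words, and proves Artin's theorem on the way.

The last two sections consist of standard arguments, which we include so
that the theorem is proved in its original form and no statement of
\cite{free} or of Garside theory is assumed. Section 3 translates from words
to loops, using the Schoenflies theorem and half-twists. Section 4 passes
from the lattice to the monoid, using Ore's embedding theorem.
The further results of \cite[Section 4]{free}, on stabilisers and on
the universal Coxeter group, are not needed and are not discussed.

\section{Hurwitz action}

Let $F_n$ be the free group with basis $f_1,\dots,f_n$. Let $R$ be the
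set of conjugates of the $f_i$ (the \emph{braid reflections}), let $F_n^+$
be the submonoid generated by $R$, and let $l:F_n\rightarrow\BZ$ be the
morphism equal to $1$ on $R$. For $a,b\in F_n$, we write
$$a\preccurlyeq b \quad\text{if}\quad a^{-1}b\in F_n^+,
\qquad\text{and we set}\quad
P_b:=\{a\in F_n \mid 1\preccurlyeq a\preccurlyeq b\}.$$
This is a partial order, for which $l$ is strictly increasing. It is
invariant under multiplication on either side, because $F_n^+$ is stable
under conjugation. In particular, inserting an element of $F_n^+$ anywhere
in a product increases that product.

A \emph{decomposition} of $b\in F_n^+$ is a sequence of elements of $R$
with product $b$. It has $l(b)$ terms, and the product of any of its
subsequences lies in $P_b$. We denote by $\Red_R(b)$ the set of
decompositions of $b$. Any chain in $P_b$ consists of initial products of a
single element of $\Red_R(b)$, as one sees by decomposing the successive
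quotients.

A \emph{Hurwitz move} replaces two consecutive terms $(r,s)$ of a sequence
by $(rsr^{-1},r)$ or by $(s,s^{-1}rs)$. These two moves are mutually
inverse. They change neither the product nor the subgroup generated by the
terms. Sequences related by a succession of moves are said to be
\emph{equivalent}.

Let $\br=(r_1,\dots,r_m)$ be a sequence in $R$. The reduced word of $r_i$
has the form $u_iy_iu_i^{-1}$, with $y_i\in\{f_1,\dots,f_n\}$. We call
$y_i$ the \emph{centre} of $r_i$. If $w_i$ is the reduced word of
$u_i^{-1}u_{i+1}$, the product of $\br$ is represented by the word
$$(*)\qquad u_1\,y_1\,w_1\,y_2\,w_2\cdots w_{m-1}\,y_m\,u_m^{-1}.$$

\begin{defi}
The sequence $\br$ is \emph{taut} if it is empty or if the word $(*)$ is
reduced.

For $0\leq k\leq n$, we denote by $p_k(\br)$ the product, taken in order,
of those terms of $\br$ which lie in $F_k:=\langle f_1,\dots,f_k\rangle$.
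\end{defi}

The procedure in the next lemma is Artin's; what we add is the inequality.
(For related uses of words in the study of products of conjugates of
generators, see \cite{orevkov} and \cite{BG}.)

\begin{lemma}
\label{shorten}
Any sequence $\br$ in $R$ is equivalent to a taut sequence $\br'$ such
that $p_k(\br)\preccurlyeq p_k(\br')$ for all $k$.
\end{lemma}

\begin{proof}
We argue by induction on the sum of the word lengths of the terms.
If $\br$ is not taut, then, the centres being positive letters, some $w_i$
begins with $y_i^{-1}$ or ends with $y_{i+1}^{-1}$.
\begin{itemize}
\item Suppose that $w_i=y_i^{-1}v$. Then $u_{i+1}=u_iy_i^{-1}v$, and this
word is reduced since $u_i$ does not end with $y_i$. Set $s:=r_i$,
$t:=r_{i+1}$ and
$$t':=sts^{-1}=(u_iv)\,y_{i+1}\,(u_iv)^{-1}.$$
We replace $(s,t)$ by $(t',s)$.
\item Suppose that $w_i^{-1}=y_{i+1}v$. Then $u_i=u_{i+1}y_{i+1}v$, and
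this word is likewise reduced. Set $s:=r_{i+1}$, $t:=r_i$ and
$$t':=s^{-1}ts=(u_{i+1}v)\,y_i\,(u_{i+1}v)^{-1}.$$
We replace $(t,s)$ by $(s,t')$.
\end{itemize}
In both cases, $t'$ is shorter than $t$, and \emph{every generator
occurring in the reduced word of $s$ occurs in that of $t$} (with some
sign).

It remains to see that the move does not decrease $p_k$. If $t\in F_k$,
then $s\in F_k$, hence $t'\in F_k$, and $p_k$ is unchanged. If
$t\notin F_k$, then removing $t$ has no effect on $p_k$, and inserting $t'$
can only increase it.
\end{proof}

\begin{lemma}
\label{prefix}
Let $\br$ be a taut sequence with product $f_1\cdots f_j\,w$, where
$w\in\langle f_{j+1},\dots,f_n\rangle$. Then $\br$ begins with
$(f_1,\dots,f_j)$.
\end{lemma}

\begin{proof}
By abelianising, we see that each of $f_1,\dots,f_j$ is the centre of a
term of $\br$. Now $(*)$ is the reduced word of $f_1\cdots f_j\,w$, in
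which these letters occur only in the first $j$ positions. These positions
are therefore occupied by centres. Thus $u_1,w_1,\dots,w_{j-1}$ are empty
(if $j>0$), and $r_i=y_i=f_i$ for $i\leq j$.
\end{proof}

\begin{coro}[Artin]
\label{transitive}
Let $b$ be a product of distinct elements of $\{f_1,\dots,f_n\}$. Then all
decompositions of $b$ are equivalent, and $P_b$ is contained in the
subgroup generated by these elements.
\end{coro}

\begin{proof}
Renumber the basis so that $b=f_1\cdots f_j$. A decomposition of $b$ has
$j$ terms, so by the two lemmas it is equivalent to $(f_1,\dots,f_j)$.
Its terms, and hence its initial products, lie in $F_j$.
\end{proof}

\section{The lattice property}

Set $g:=f_1\cdots f_n$. A Hurwitz move turns a basis of $F_n$ into a basis
representing the same conjugacy classes. By Corollary \ref{transitive},
every element of $\Red_R(g)$ is thus a basis defining the same $R$, $l$,
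$\preccurlyeq$ and $g$. We may use any of them in place of
$(f_1,\dots,f_n)$.

\begin{theo}
\label{lattice}
The poset $(P_g,\preccurlyeq)$ is a lattice.
\end{theo}

\begin{proof}
As $a\mapsto a^{-1}g$ is an anti-automorphism of this poset, it suffices
to find meets. Let $b,b'\in P_g$. Among their common lower bounds in $P_g$,
let $a$ be one with $l(a)$ maximal, and let $a'$ be arbitrary. We have to
prove that $a'\preccurlyeq a$.

Taking as basis a decomposition of $g$ adapted to the chain
$a\preccurlyeq b$, we may assume that
$$a=f_1\cdots f_j,\qquad b=f_1\cdots f_k,\qquad j\leq k.$$
Choose $\br\in\Red_R(b')$ beginning with a decomposition of $a'$. Let
$\br'$ be the taut sequence given by Lemma \ref{shorten}, and set
$c:=p_k(\br')$. We have four inequalities.
\begin{itemize}
\item $c\preccurlyeq b'$, because $c$ is the product of a subsequence of
$\br'$. In particular $c\in P_g$.
\item $c\preccurlyeq b$. The retraction $\rho:F_n\rightarrow F_k$ killing
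$f_{k+1},\dots,f_n$ maps $R$ into $R\cup\{1\}$, so it preserves
$\preccurlyeq$. Hence $c=\rho(c)\preccurlyeq\rho(g)=b$.
\item $a'\preccurlyeq c$. The terms of a decomposition of $a'$ lie in
$P_b$, hence in $F_k$ by Corollary \ref{transitive}. Thus
$a'\preccurlyeq p_k(\br)\preccurlyeq p_k(\br')$.
\item $a\preccurlyeq c$. We have
$1\preccurlyeq a^{-1}b'\preccurlyeq f_{j+1}\cdots f_n$, so
$a^{-1}b'\in\langle f_{j+1},\dots,f_n\rangle$ by Corollary
\ref{transitive}. By Lemma \ref{prefix}, $\br'$ begins with
$(f_1,\dots,f_j)$, and these terms lie in $F_k$.
\end{itemize}
The maximality of $l(a)$ forces $c=a$, and so $a'\preccurlyeq a$.
\end{proof}

{\bf \flushleft Remark.} Maximality is used only in the last line. What
the procedure produces is an element lying between $\{a,a'\}$ and
$\{b,b'\}$; in the language of \cite{BM}, it rules out bowties.
For instance, take $a=f_1$, $a'=f_3$, $b=f_1f_2f_3$ and $b'=f_1f_3f_4$.
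Along the moves
$$(f_3,\;f_4,\;f_4^{-1}f_3^{-1}f_1f_3f_4)\rightarrow
(f_3,\;f_3^{-1}f_1f_3,\;f_4)\rightarrow(f_1,\;f_3,\;f_4),$$
the product $p_3$ rises from $a'$ to $c=f_1f_3$.

\section{Non-crossing loops}

We now turn to the geometric setting of \cite{free}. Let $x_0,\dots,x_n$ be
distinct points of $\BC$, and let $F_n=\pi_1(\BC-\{x_1,\dots,x_n\},x_0)$.
We call $x_1,\dots,x_n$ the \emph{punctures}. The set $R$ now consists of
the classes freely homotopic to a small positive circle around a
puncture; $F_n^+$, $\preccurlyeq$ and $P_b$ are defined from $R$ as before.

\begin{defi}
A \emph{disk} is the closed region $D$ bounded by a simple closed curve (a
\emph{non-crossing loop}) which passes through $x_0$ and avoids the
punctures. We denote by $f(D)\in F_n$ the class of its positively oriented
boundary, and by $NC$ the set of all such classes.

We write $a\subseteq b$ if $a=f(D)$ and $b=f(D')$ for some disks
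$D\subseteq D'$, and we set $NC_b:=\{a\in NC\mid a\subseteq b\}$.
\end{defi}

The \emph{standard configuration} is given by $x_0=0$ and $x_j=1+ji$ for
$j\geq1$. Let $D_k$ be the triangle with vertices $0$, $2$ and $2+(2k+1)i$,
so that $D_0\subset D_1\subset\dots\subset D_n$. The positive loops around
the punctures, reached along the segments $[x_0,x_j]$, form a basis
$f_1,\dots,f_n$ whose conjugates make up $R$, and
$$f(D_k)=f_1\cdots f_k.$$
We use two classical facts.
\begin{itemize}
\item[(A)] Given any configuration, and any disk $D$ containing $k$
punctures, some orientation-preserving homeomorphism of $\BC$ carries the
basepoint and the set of punctures to the standard ones, and $D$ to $D_k$.
This is the Schoenflies theorem, followed by a displacement of finitely
many points inside and outside $D_k$.
\item[(B)] In the standard configuration, a half-twist exchanging $x_j$ and
$x_{j+1}$ induces the automorphism of $F_n$ which sends $(f_j,f_{j+1})$ to
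$(f_jf_{j+1}f_j^{-1},f_j)$ and fixes the other generators \cite{artin}.
\end{itemize}
The homeomorphisms in (A) respect $R$, $NC$ and $\subseteq$. It follows
that $NC\subseteq F_n^+$. It also follows that any maximal element of $NC$
may be assumed to be $f(D_n)=f_1\cdots f_n$, since $f(D_k)$ is not maximal
when $k<n$.

\begin{lemma}
\label{dictionary}
For any $h\in NC$, we have $(NC_h,\subseteq)=(P_h,\preccurlyeq)$, and this
poset is a lattice.
\end{lemma}

\begin{proof}
By (A), we may assume that the configuration is standard and that $h$ is an
initial product of $g=f_1\cdots f_n$. Then $P_h$ is an interval of $P_g$,
and is a lattice by Theorem \ref{lattice}.

Let $a\preccurlyeq b$ in $P_h$. Write $a=r_1\cdots r_j$ and
$b=r_1\cdots r_k$, with $(r_1,\dots,r_n)\in\Red_R(g)$. By Corollary
\ref{transitive} and (B), some composite $\varphi$ of half-twists and their
inverses sends $(f_1,\dots,f_n)$ to $(r_1,\dots,r_n)$. Thus
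$a=f(\varphi(D_j))$ and $b=f(\varphi(D_k))$ lie in $NC$, and
$a\subseteq b$. Taking $b=h$ gives $P_h\subseteq NC_h$.

Since $NC\subseteq F_n^+$, it remains to check that
$f(D)\preccurlyeq f(D')$ for any disks $D\subseteq D'$. Shrinking $D$
slightly, we may assume that the two boundaries meet only at $x_0$. Starting
from another point of $\partial D'$, follow a simple arc $\delta$ through
the interior of $D'$, avoiding the punctures, until it first meets $D$. The
endpoints of $\delta$ cut the positive boundary loops of $D$ and $D'$ into
$\lambda_1\lambda_2$ and $\mu_1\mu_2$ respectively. In $F_n$, we have
$$\mu_1\mu_2=(\mu_1\delta\lambda_1^{-1})\,(\lambda_1\lambda_2)\,
(\lambda_2^{-1}\delta^{-1}\mu_2).$$
The two outer factors are non-crossing loops. They are positively oriented,
as they bound disks contained in $D'$ and follow a part of $\partial D'$ in
the positive direction. So they lie in $NC\subseteq F_n^+$, and
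$f(D)\preccurlyeq f(D')$.
\end{proof}

\section{Quasi-Garside structure}

\begin{defi}
A monoid is \emph{quasi-Garside}, with Garside element $\Delta$, if:
\begin{itemize}
\item[(i)] it is atomic: for each element, the number of factors in its
expressions as a product of non-trivial elements is bounded;
\item[(ii)] it is left and right cancellative;
\item[(iii)] it is a lattice for left divisibility and for right
divisibility;
\item[(iv)] the left and the right divisors of $\Delta$ form the same set,
the set of \emph{simples}, and this set generates the monoid.
\end{itemize}
\end{defi}

These are the usual axioms for a Garside monoid, without the finiteness of
the set of simples. The way to obtain them from a lattice such as $P_g$ is
well known (\cite{BDM}, \cite[Theorem 0.5.2]{dualmonoid}, \cite{digne}).
The next two lemmas are a condensed form of the ``head and tail'' argument
of \cite{michel} and \cite{BDM}.

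We keep $g=f_1\cdots f_n$. Let $\BM$ be the monoid with generators $[a]$,
for $a\in P_g$, and relations
$$[1]=1,\qquad [a][b]=[ab]\quad\text{whenever } a,b,ab\in P_g.$$
Let $\pi:\BM\rightarrow F_n^+$ be the morphism $[a]\mapsto a$. If
$a\preccurlyeq b$ in $P_g$, then $a^{-1}b$ and $ba^{-1}$ lie in $P_g$, and
$[b]=[a][a^{-1}b]=[ba^{-1}][a]$.

\begin{lemma}
\label{head}
There are maps $\alpha:\BM\rightarrow P_g$ and $\omega:\BM\rightarrow\BM$
such that, for all $a\in P_g$ and $m\in\BM$:
\begin{itemize}
\item[(1)] $[a]$ left divides $m$ if and only if
$a\preccurlyeq\alpha(m)$;
\item[(2)] $\omega([g]m)=m$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\overline{a}:=a^{-1}g$. For $a\in P_g$ and $(p,m)\in P_g\times\BM$,
set
$$a\cdot(p,m):=(aq,\,[q^{-1}p]\,m),\qquad\text{where }
q:=\overline{a}\wedge p.$$
We claim that this defines an action of $\BM$ on $P_g\times\BM$. The element
$1$ acts trivially. Suppose that $a,b,ab\in P_g$, and set
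$q:=\overline{b}\wedge p$ and $q':=\overline{ab}\wedge p$. Since
$\overline{ab}\preccurlyeq\overline{b}$, we have $q'=\overline{ab}\wedge q$.
Left multiplication by $b$ is an isomorphism from the interval
$P_{\overline{b}}$ to the interval between $b$ and $g$, so
$bq'=\overline{a}\wedge bq$. The claim follows:
$$a\cdot(b\cdot(p,m))=(abq',\,[q'^{-1}q][q^{-1}p]\,m)=(ab)\cdot(p,m).$$

Set $(\alpha(m),\omega(m)):=m\cdot(1,1)$. In the definition of the action,
we have $[aq][q^{-1}p]=[a][q][q^{-1}p]=[a][p]$. By induction on a word for
$m$, this gives $m=[\alpha(m)]\,\omega(m)$, whence the ``if'' part of (1).
The ``only if'' part holds because $a\preccurlyeq aq$. Finally, (2) follows
from $g\cdot(p,m)=(g,[p]m)$.
\end{proof}

\begin{lemma}
\label{abstract}
The monoid $\BM$ is quasi-Garside, with Garside element $[g]$ and set of
simples $\{[a]\mid a\in P_g\}$.
\end{lemma}

\begin{proof}
The anti-automorphism of $F_n$ given by $f_j\mapsto f_{n+1-j}$ preserves $R$
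and $g$, so it induces an anti-automorphism of $\BM$. It is therefore enough
to work on the left.

(i): The length $l\circ\pi$ is additive, and positive on $\BM-\{1\}$.

(ii): If $[a]m=[a]m'$, multiplying by $[ga^{-1}]$ gives $[g]m=[g]m'$, and
applying $\omega$ gives $m=m'$.

(iii): Call an equality $uv'=vu'$ a \emph{square} if its value is a least
common right multiple of $u$ and $v$. By Lemma \ref{head} (1), any two
generators fit in a square whose four sides are generators:
$$[a]\,[a^{-1}(a\vee b)]=[b]\,[b^{-1}(a\vee b)].$$
Two squares $uv'=vu'$ and $wv''=v'w'$ paste into a square
$(uw)v''=v(u'w')$. Indeed, if $v$ divides $uwz$, then so does $uv'$; by
(ii), $v'$ divides $wz$, hence so does $wv''$. Given two words in the
generators, we may thus fill in a rectangular grid of squares, and obtain
their least common multiple. The common divisors of two elements have
bounded length and are stable under least common multiples, so a longest
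one is their greatest common divisor.

(iv): Every $[a]$ divides $[g]$. Conversely, if $m=[a_1]\cdots[a_k]$ divides
$[g]$, applying $\pi$ shows that all the products $a_1\cdots a_j$ lie in
$P_g$. Hence $m=[a_1\cdots a_k]$.
\end{proof}

\begin{theo}[{Bessis, \cite[Theorem 5.3]{free}}]
For any maximal element $g$ of $NC$, the submonoid $M_g$ of $F_n$ generated
by $\{r\in R\mid r\preccurlyeq g\}$ is quasi-Garside. It has $g$ as Garside
element and $NC_g$ as set of simples.
\end{theo}

\begin{proof}
As seen in Section 3, we may assume that $g=f_1\cdots f_n$, and we have
$NC_g=P_g$. The monoid $\BM$ is generated by the $[r]$ with
$r\in R\cap P_g$, so $\pi(\BM)=M_g$. By Lemma \ref{abstract}, we only need
to show that $\pi$ is injective.

By Ore's theorem \cite[Section 1.10]{CP}, a cancellative monoid in which
any two elements have a common right multiple embeds in a group. So $\BM$
lies in a group $G$. Define a morphism $\psi:F_n\rightarrow G$ by
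$f_j\mapsto[f_j]$. If $r,s$ are consecutive terms of a decomposition of
$g$, then
$$[rs]=[r][s]=[rsr^{-1}][r]=[s][s^{-1}rs].$$
Hence, on $\Red_R(g)$, Hurwitz moves preserve the property that
$\psi(r)=[r]$ for every term $r$. By Corollary \ref{transitive}, all
decompositions of $g$ have this property. Every $r\in R\cap P_g$ occurs in
one of them, so $\psi\circ\pi$ is the inclusion of $\BM$ in $G$, and $\pi$
is injective.
\end{proof}

\begin{thebibliography}{BDM}

\bibitem[A]{artin} E. Artin,
{\em Theory of braids}, Ann. of Math. (2) {\bf 48} (1947), 101--126.

\bibitem[BG]{BG} R.~W. Bell, R. Gitik,
{\em Quasi-positivity and recognition of products of conjugacy classes in
free groups}, arXiv:1808.03291.

\bibitem[B1]{dualmonoid} D. Bessis,
{\em The dual braid monoid},
Ann. Sci. \'Ecole Norm. Sup. {\bf 36} (2003), 647--683.

\bibitem[B2]{free} D. Bessis,
{\em A dual braid monoid for the free group},
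J. Algebra {\bf 302} (2006), 55--69. Numbering refers to the preprint
arXiv:math/0401324.

\bibitem[BDM]{BDM} D. Bessis, F. Digne, J. Michel,
{\em Springer theory in braid groups and the Birman-Ko-Lee monoid},
Pacific J. Math. {\bf 205} (2002), 287--309.

\bibitem[BKL]{BKL} J. Birman, K.~H. Ko, S.~J. Lee,
{\em A new approach to the word and conjugacy problems in the braid
groups}, Adv. Math. {\bf 139} (1998), 322--353.

\bibitem[BM]{BM} T. Brady, J. McCammond,
{\em Braids, posets and orthoschemes},
Algebr. Geom. Topol. {\bf 10} (2010), 2277--2314.

\bibitem[CP]{CP} A.~H. Clifford, G.~B. Preston,
{\em The algebraic theory of semigroups}, Vol. I,
Mathematical Surveys {\bf 7}, American Mathematical Society, 1961.

\bibitem[D]{digne} F. Digne,
{\em Pr\'esentations duales des groupes de tresses de type affine
$\tilde{A}$}, Comment. Math. Helv. {\bf 81} (2006), 23--47.

\bibitem[G]{gobet} T. Gobet,
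{\em Absolute moved spaces and noncrossing partition posets in arbitrary
Coxeter groups}, arXiv:2609.37867.

\bibitem[L]{licata} A.~M. Licata,
{\em On the 2-linearity of the free group}, arXiv:1606.06444.

\bibitem[M]{michel} J. Michel,
{\em A note on words in braid monoids},
J. Algebra {\bf 215} (1999), 366--377.

\bibitem[O]{orevkov} S.~Yu. Orevkov,
{\em On the Hurwitz action on quasipositive factorizations of 3-braids},
arXiv:1409.4726.

\end{thebibliography}
\end{document}
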